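\documentclass[10pt]{amsart}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Hyp}{\mathbb{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title[An entropy proof of the simplicity criterion]{An entropy proof of the
Galois-theoretical simplicity criterion for square-tiled surfaces}
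\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Matheus, M\"oller and Yoccoz showed that the Kontsevich-Zorich cocycle over the
$\SL_2(\R)$-orbit of a square-tiled surface has simple Lyapunov spectrum if the
affine group contains a Galois-pinching element and a suitable unipotent
element. We give a short proof which uses neither a coding of the Teichm\"uller
flow nor the theory of random matrix products. The main step shows that few
elements of the affine group have two close singular values. It follows from
Green's formula and the fact that a partition into $m$ cells has entropy at most
$\log m$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The KZ cocycle}

The Kontsevich-Zorich (KZ) cocycle transports homology classes along the
Teichm\"uller flow, and its Lyapunov exponents govern the deviations of ergodic
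averages of translation flows. For the Masur-Veech measures, G.~Forni \cite{Fo}
proved that no exponent vanishes, and A.~Avila and M.~Viana \cite{AV} proved that
the spectrum is \emph{simple}: no exponent is repeated. Both properties can fail
on the closed $\SL_2(\R)$-orbit of a square-tiled surface \cite{FMZ}. For such
orbits, C.~Matheus, M.~M\"oller and J.-C.~Yoccoz \cite{MMY} found a sufficient
condition for simplicity which can be tested on two integer matrices. The aim of
this note is to prove their criterion in a direct way.

\subsection{Main results}

A \emph{square-tiled surface}, or \emph{origami}, is a translation surface
$(M,\omega)$ whose relative periods lie in $\Z\oplus i\Z$. It is \emph{reduced}
if they generate this group. Integrating $\omega$ gives a branched covering
$\pi$ of the square torus by $M$. The kernel $H_1^{(0)}(M,\Q)$ of $\pi_*$ is
symplectic for the intersection form, and the affine homeomorphisms of
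$(M,\omega)$ preserve it.

A rational symplectic matrix is \emph{Galois-pinching} if its characteristic
polynomial is irreducible over $\Q$, has real roots, and has as Galois group the
group of all permutations of the roots which commute with $\la\mapsto\la^{-1}$.

\begin{theorem}[{\cite[Theorem 1.1]{MMY}}]\label{t.main}
Consider a reduced origami $(M,\omega)$ whose automorphism group is trivial.
Suppose that its affine group contains elements $A$ and $B$ whose actions on
$H_1^{(0)}(M,\Q)$ satisfy:
\begin{itemize}
\item[i)] $A$ is Galois-pinching;
\item[ii)] $B$ is unipotent, and the image of $B-\id$ is neither zero nor
lagrangian.
\end{itemize}
Then the KZ cocycle has simple Lyapunov spectrum for the $\SL_2(\R)$-invariant
probability measure on the orbit of $(M,\omega)$.
\end{theorem}

The statement in \cite{MMY} also asks that the linear part of $A$ have trace
$>2$. We will not need this.

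Call a real symplectic matrix \emph{pinching} if its eigenvalues are real and
have pairwise distinct moduli. A short computation (Proposition \ref{p.dense})
reduces Theorem \ref{t.main} to the following statement, whose terms are
recalled in Section \ref{s.background}.

\begin{theorem}\label{t.lattice}
Let $\Gamma$ be a lattice in $\SL_2(\R)$ and let $\rho:\Gamma\to\Sp(V)$ be a real
symplectic representation whose image is Zariski dense and contains a pinching
matrix. Then, for any admissible norm, the flat bundle defined by $\rho$ has
simple Lyapunov spectrum over the diagonal flow on $\SL_2(\R)/\Gamma$.
\end{theorem}

The idea of the proof is as follows. Let $\Gamma$ act on the unit disc $\D$, and
let $\Gamma_L$ be the set of $\gamma$ for which the $k$th and $(k+1)$th singular
values of $\rho(\gamma)$ have ratio at most $e^L$. We show that
\begin{equation}\label{e.intro}
\sum_{\gamma\in\Gamma_L}(1-|\gamma 0|)=O(L).
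\end{equation}
To do this, we take an equivariant harmonic family $(\nu_z)_{z\in\D}$ of
probability measures on a Grassmannian, and cut the Grassmannian into cells of
size about $e^{-L}$. The entropy of this partition for $\nu_z$ is a superharmonic
function of $z$ of size $O(L)$. Each $\gamma\in\Gamma_L$ contributes a definite
amount to its Laplacian near $\gamma 0$, so Green's formula gives
\eqref{e.intro}. Now \eqref{e.intro} says that a geodesic ray spends, on average,
a total time $O(L)$ near $\Gamma_L0$. Hence the ratio of the two singular values
has to grow exponentially along typical rays.

\subsection{Earlier work and comments}

The proof in \cite{MMY} codes the flow by continued fractions and applies a
variant of the Avila-Viana criterion. The twisting matrix required by that
criterion is built through a long case analysis of Galois-invariant graphs.

The shortest route that we know of in the literature has two steps. First, a
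theorem of G.~Prasad and A.~Rapinchuk \cite[Theorem 9.10]{PR}, together with
\cite[Proposition 4.3]{MMY}, shows that $A$ and $B$ generate a Zariski dense
group; see \cite{BKK}. Second, A.~Eskin and C.~Matheus \cite[Theorem 1]{EM} deduce
simplicity from Zariski density. They replace the flow by a random walk, using
H.~Furstenberg's discretization theorem \cite{Fu2}, and then invoke the theorems
of Y.~Guivarc'h and A.~Raugi \cite{GR} and of I.~Gol'dsheid and G.~Margulis
\cite{GM}. A general approach to the second step through boundary theory is due
to U.~Bader and A.~Furman \cite{BF}.

We keep these two steps, but prove both of them from scratch. The novelty lies in
the estimate \eqref{e.intro} and its use, not in the statement of Theorem
\ref{t.lattice}. Besides the discretization, it removes the usual stages of a
simplicity proof: one does not show that stationary measures give no mass to
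subvarieties, nor that they converge to Dirac masses, and there is no separate
passage from divergence of singular values to exponential growth.

\begin{remark}
Apart from textbook analysis and linear algebra, we use the ergodicity of the
geodesic flow and the theorems of Birkhoff, Oseledets and Markov-Kakutani. As in
\cite{MMY}, we also quote from \cite{Fo} two facts valid for every origami: the
Hodge norm is admissible, and the tautological exponent $1$ is simple.
\end{remark}

\begin{remark}
Several ingredients are borrowed. In Section \ref{s.galois}, letting the Galois
group permute root spaces is the idea of \cite{PR}, and the case of invariant
planes is handled as in \cite[Proposition 4.3]{MMY}. In Section
\ref{s.separation}, concentrating a measure with a pinching matrix goes back to
\cite{GR,AV}, and the passage to a finite subset of $\Gamma$ is in the spirit of
\cite{AMS}. Lemma \ref{l.harmonic} is the Poisson integral of Furstenberg's
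boundary map (see \cite[\S 4.3]{Zi}); it gives a harmonic measure in the sense of
\cite{Ga}, an object used to study exponents in \cite{DD}. Lemma \ref{l.entropy}
is an inequality of classical Littlewood-Paley type. Finally, the principle that
entropy bounds gaps between exponents from below comes from \cite{Fu1,Led}, and
was developed for all the gaps by P.~Lessa \cite{Les}. Those works use
Radon-Nikodym derivatives of stationary measures or of their disintegrations,
while we only need the entropy of a finite partition.
\end{remark}

\subsection{Outline of the paper}

Section \ref{s.background} expresses the exponents in terms of geodesic rays.
Section \ref{s.galois} proves Zariski density. Section \ref{s.separation} shows
that the elements of $\Gamma_L$ keep certain measures apart at scale $e^{-L}$, and
Section \ref{s.entropy} deduces \eqref{e.intro}. The two theorems are proved in
Section \ref{s.proof}.

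\section{Background and notations}\label{s.background}

\subsection{Symplectic matrices}

Let $(V,\Omega)$ be a real symplectic space of dimension $2d$. Fix a basis
$e_1,\dots,e_{2d}$ with $\Omega(e_i,e_{2d+1-i})=1$ for $i\le d$ and
$\Omega(e_i,e_j)=0$ for $i+j\ne 2d+1$, and declare it orthonormal. Let $K$ be the
compact group of orthogonal elements of $\Sp(V)$. Every $T\in\Sp(V)$ has a Cartan
decomposition
\begin{equation}\label{e.cartan}
T=\kappa'\,\diag(\sigma_1,\dots,\sigma_{2d})\,\kappa,\qquad \kappa,\kappa'\in K,
\end{equation}
where $\sigma_1\ge\dots\ge\sigma_{2d}$ are the singular values of $T$. They
satisfy $\sigma_i\sigma_{2d+1-i}=1$, so $T^{-1}$ has the same singular values as
$T$. The group $\Sp(V)$ is connected. By Witt's theorem, it is transitive on the
isotropic subspaces of any given dimension.

\subsection{Flat bundles and the KZ cocycle}\label{ss.KZ}

Put $G=\SL_2(\R)$ and $g_t=\diag(e^t,e^{-t})$. Let $\Gamma\subset G$ be a lattice
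and let $\rho:\Gamma\to\Sp(V)$ be a representation. We write $\sigma_i(\gamma)$
for the singular values of $\rho(\gamma)$. The \emph{flat bundle} of $\rho$ is the
quotient of $G\times V$ by the relations $(h,v)\sim(h\gamma^{-1},\rho(\gamma)v)$.
It carries the flow $(h,v)\mapsto(g_th,v)$.

An \emph{admissible norm} is a continuous family $(\|\cdot\|_h)_{h\in G}$ of
Euclidean norms on $V$ such that $\|\rho(\gamma)v\|_{h\gamma^{-1}}=\|v\|_h$, and
such that
\[
h\mapsto\sup_{|t|\le1}\ \sup_{v\ne0}\ \bigl|\log\|v\|_{g_th}-\log\|v\|_h\bigr|
\]
is integrable on $G/\Gamma$. The flow $g_t$ on $G/\Gamma$ is ergodic. By the
Oseledets theorem, there are therefore numbers $\theta_1\ge\dots\ge\theta_{2d}$,
the \emph{Lyapunov exponents}, such that for almost every $h$ the $i$th singular
value of
\begin{equation}\label{e.transport}
\id:(V,\|\cdot\|_h)\longrightarrow(V,\|\cdot\|_{g_th})
\end{equation}
is $e^{\theta_it+o(t)}$ as $t\to+\infty$.

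Now let $(M,\omega)$ be a reduced origami with trivial automorphism group. Taking
linear parts identifies its affine group with a finite index subgroup $\Gamma$ of
$\SL_2(\Z)$, and its orbit in moduli space is $G/\Gamma$. Over this orbit, the KZ
cocycle is the direct sum of two pieces. One is the tautological plane, with
exponents $\pm1$. The other is the flat bundle given by the action $\rho$ of
$\Gamma$ on $V=H_1^{(0)}(M,\R)$. By \cite[\S 2]{Fo}, the Hodge norm satisfies
$|\frac{d}{dt}\log\|v\|_{g_th}|\le1$, so it is admissible, and the exponents of the
second piece satisfy
\begin{equation}\label{e.forni}
1>\theta_1\ge\dots\ge\theta_{2d}>-1 .
\end{equation}

\subsection{Exponents along geodesic rays}\label{ss.rays}

Normalize the metric of the hyperbolic plane $\Hyp$ so that the geodesics
$c_h(t)=(g_th)^{-1}\cdot i$ have unit speed. Fix an open ball $\cB\subset\Hyp$ of
radius $1$.

\begin{lemma}\label{l.rays}
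There are $\alpha>0$ and a point of $\Hyp$ such that almost every geodesic ray $c$
issued from this point has the following properties:
\begin{itemize}
\item[(a)] the set $\{t\ge0: c(t)\in\Gamma\cB\}$ has density $\alpha$;
\item[(b)] for every $\eta>0$ there is a constant $C$ such that, whenever
$c(t)\in\gamma\cB$, one has $|\log\sigma_i(\gamma)-\theta_it|\le\eta t+C$ for all
$i$.
\end{itemize}
\end{lemma}

\begin{proof}
Birkhoff's theorem gives (a) for almost every $c_h$, where $\alpha$ is the measure
of the non-empty open set $\{h\Gamma:h^{-1}\cdot i\in\Gamma\cB\}$. If
$c_h(t)\in\gamma\cB$, then $g_th\gamma$ lies in a fixed compact subset of $G$.
Since $\|v\|_{g_th}=\|\rho(\gamma)^{-1}v\|_{g_th\gamma}$, the singular values of
\eqref{e.transport} then agree with the $\sigma_i(\gamma)$ up to factors bounded
in terms of $h$. So (b) also holds for almost every $c_h$. By Fubini's theorem,
there is $h_0$ such that (a) and (b) hold for $h=rh_0$ with almost every rotation
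$r$. These $c_h$ are the rays issued from $h_0^{-1}\cdot i$.
\end{proof}

In particular $\theta_{2d+1-i}=-\theta_i$. From now on we identify $\Hyp$ with the
disc $\D$, sending the point of Lemma \ref{l.rays} to $0$. We recall three
elementary facts about a fixed hyperbolic ball $\cB'$. The constants in them do
not depend on $\gamma\in\Gamma$.
\begin{itemize}
\item[(D1)] On $\gamma\cB'$, the function $1-|z|$ is comparable to $1-|\gamma0|$.
\item[(D2)] The ball $\gamma\cB'$ has Euclidean diameter $O(1-|\gamma0|)$, so the
rays from $0$ which meet it fill an angle $O(1-|\gamma0|)$.
\item[(D3)] As $\Gamma$ is discrete, each point lies in $\gamma\cB'$ for a bounded
number of $\gamma$.
\end{itemize}

\section{Galois-pinching and Zariski density}\label{s.galois}

\begin{proposition}\label{p.dense}
Suppose that $(V,\Omega)$ is defined over $\Q$, and that $A,B\in\Sp(V)$ are
rational and satisfy conditions i) and ii) of Theorem \ref{t.main}. Then $A$ is
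pinching, and the group generated by $A$ and $B$ is Zariski dense in $\Sp(V)$.
\end{proposition}

\begin{proof}
The eigenvalues of $A$ are real, simple and irrational. For an eigenvalue $\la$,
let $\tau_\la$ be the Galois automorphism which swaps $\la$ and $\la^{-1}$ and fixes
the other eigenvalues. If $-\la$ were an eigenvalue, $\tau_\la$ would fix $-\la$ and
move $\la$, which is absurd. So $A$ is pinching.

Take an eigenvector with coordinates in $\Q(\la)$ for one eigenvalue $\la$. Its
Galois conjugates form an eigenbasis $(v_\la)$ with $\tau(v_\la)=v_{\tau\la}$ for
every Galois automorphism $\tau$. One has $\Omega(v_\la,v_\mu)\ne0$ exactly when
$\la\mu=1$. The maps
\[
X_{\la,\mu}:x\mapsto\Omega(v_\la,x)\,v_\mu+\Omega(v_\mu,x)\,v_\la,
\]
indexed by unordered pairs of possibly equal eigenvalues, form a basis of
$\mathfrak{sp}(V)$. They satisfy $\Ad(A)X_{\la,\mu}=\la\mu\,X_{\la,\mu}$.

Call the pair $\{\la,\mu\}$ \emph{mixed} if $\mu\ne\la^{\pm1}$. The Galois group is
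transitive on mixed pairs. Moreover, for a mixed pair, $\la\mu$ is a simple
eigenvalue of $\Ad(A)$. Indeed, suppose that $\la\mu=\la'\mu'$ with
$\la',\mu'\ne\la$. Then $\tau_\la$ multiplies the left side by $\la^{-2}$ and the
right side by $1$, $\la^2$ or $\la^4$, which is impossible as $|\la|\ne1$.

Let $\mathfrak g$ be the Lie algebra of the Zariski closure of
$\langle A,B\rangle$. It is invariant under $\Ad(A)$. It contains the nilpotent
rational matrix $N=\log B$, because a polynomial which vanishes at $\exp(tN)$ for
all $t\in\Z$ does so for all $t\in\R$. Write $N=\sum c_{\la,\mu}X_{\la,\mu}$. Since
$N$ is rational, $\tau(c_{\la,\mu})=c_{\tau\la,\tau\mu}$.

Suppose that $c_{\la,\mu}=0$ for all mixed pairs. Then $N$, and hence $B$,
preserves each of the $d$ mutually $\Omega$-orthogonal planes
$\langle v_\la,v_{\la^{-1}}\rangle$. The nilpotent map $B-\id$ is non-zero on one of
them, so by Galois conjugation it is non-zero on all of them. It thus has rank one
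on each plane, and its image is lagrangian. This contradicts ii).

Therefore $c_{\la,\mu}\ne0$ for one mixed pair, and so for all of them. Taking the
components of $N$ in the eigenspaces of $\Ad(A)$, we get
$X_{\la,\mu}\in\mathfrak g$ for all mixed pairs. The brackets
\[
[X_{\la,\mu},X_{\la,\mu^{-1}}]=\Omega(v_\mu,v_{\mu^{-1}})\,X_{\la,\la},\qquad
[X_{\la,\la},X_{\la^{-1},\la^{-1}}]=4\,\Omega(v_\la,v_{\la^{-1}})\,X_{\la,\la^{-1}},
\]
with $\{\la,\mu\}$ mixed, supply the rest of the basis. So
$\mathfrak g=\mathfrak{sp}(V)$, and we are done since $\Sp(V)$ is connected.
\end{proof}

\section{Separation of measures on the Grassmannian}\label{s.separation}

In this section and the next, $\Gamma$ and $\rho$ are as in Theorem
\ref{t.lattice}, and $k\in\{1,\dots,d\}$ is fixed. Let
$Z\subset\mathbb P(\wedge^kV)$ be the compact set of isotropic $k$-planes. The
group $\Gamma$ acts on $Z$ through $\rho$. We represent points of $Z$ by unit
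vectors of $\wedge^kV$, and we let $\dist(x,y)$ be the sine of the angle between
$x$ and $y$, that is, the area of the parallelogram which they span.

Let $p$ and $q$ be the coordinates on $\wedge^kV$ along the basis vectors
\[
e_1\wedge\dots\wedge e_{k-1}\wedge e_k\qquad\text{and}\qquad
e_1\wedge\dots\wedge e_{k-1}\wedge e_{k+1}.
\]
Both of these vectors define points of $Z$, even when $k=d$. Put
\[
\phi(x,y)=|p(x)q(y)-q(x)p(y)| .
\]
For $T$ as in \eqref{e.cartan}, we have
\begin{equation}\label{e.dist}
\dist(Tx,Ty)\ge\frac{\sigma_{k+1}}{\sigma_k}\,\phi(\kappa x,\kappa y).
\end{equation}
Indeed, on $\wedge^kV$ the diagonal factor of $T$ has norm
$s=\sigma_1\cdots\sigma_k$, and it multiplies $p$ by $s$ and $q$ by
$s\sigma_{k+1}/\sigma_k$. It remains to note that the area of a parallelogram is at
least that of its projection to the $(p,q)$-plane.

Call a hyperplane of $\mathbb P(\wedge^kV)$ \emph{proper} if it does not contain
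$Z$.

\begin{lemma}\label{l.twist}
No $\Gamma$-orbit in $Z$ is covered by finitely many proper hyperplanes.
\end{lemma}

\begin{proof}
Let $x\in Z$, and let $\ell_1,\dots,\ell_n$ be linear forms defining proper
hyperplanes. As $\Sp(V)$ is transitive on $Z$, none of the polynomials
$T\mapsto\ell_j((\wedge^kT)x)$ vanishes identically on $\Sp(V)$. As $\Sp(V)$ is a
connected analytic manifold, neither does their product. By Zariski density, the
product is non-zero at some point of $\rho(\Gamma)$.
\end{proof}

\begin{proposition}\label{p.separation}
Let $\nu$ be a probability measure on $Z$. There are a finite set
$F\subset\Gamma$ and $\ve>0$ with the following property. For every
$\gamma\in\Gamma$ and every finite Borel partition of $Z$ into cells of diameter
less than $\ve\,\sigma_{k+1}(\gamma)/\sigma_k(\gamma)$, there are $f\in F$ and a
union of cells $S$ such that
\[
(\gamma f)_*\nu(S)-\gamma_*\nu(S)\ge\ve .
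\]
\end{proposition}

\begin{proof}
Let $a\in\Gamma$ be such that $\rho(a)$ is pinching. Its $k$ leading eigenvectors
span an isotropic plane $x^+\in Z$. The other eigenvectors of $\wedge^k\rho(a)$ span
a proper hyperplane $H$, and $a^jx\to x^+$ as $j\to+\infty$ for all
$x\in Z\setminus H$. By Lemma \ref{l.twist}, the countably many translates of
$Z\setminus H$ cover $Z$. So there are $b\in\Gamma$ and an integer $n$ with
$b_*\nu(Z\setminus H)>2/n$. If an open set $U\subset Z$ contains a point
$\gamma x^+$, then $(\gamma a^jb)_*\nu(U)>2/n$ for large $j$, by Fatou's lemma. Thus
\begin{equation}\label{e.mass}
\text{every open set $U$ meeting $\Gamma x^+$ satisfies $f_*\nu(U)>2/n$ for some
$f\in\Gamma$.}
\end{equation}

Fix $\kappa_0\in K$. The hyperplanes $\{p=0\}$ and $\{q=tp\}$, $t\in\R$, are
proper, and so are their preimages under $\kappa_0$. By Lemma \ref{l.twist}, the
ratio $q/p$ takes infinitely many values on $\kappa_0\Gamma x^+$. Hence we can
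choose $x_1,\dots,x_n\in\Gamma x^+$ with $\phi(\kappa_0x_i,\kappa_0x_j)>0$ for
$i\ne j$. By continuity, there are open neighborhoods $O$ of $\kappa_0$ and $U_i$ of
$x_i$, and a number $\ve_0\in(0,1/n)$, such that
\[
\phi(\kappa x,\kappa y)\ge\ve_0\qquad\text{for }\kappa\in O,\ x\in U_i,\ y\in U_j,\
i\ne j .
\]
Using \eqref{e.mass}, pick $f_i\in\Gamma$ with $(f_i)_*\nu(U_i)>2/n$. Finitely many
of the sets $O$ cover $K$. Let $F$ consist of all the corresponding elements $f_i$,
and let $\ve$ be the least of the corresponding numbers $\ve_0$.

Now let $\gamma$ and the partition be given. Write $T=\rho(\gamma)$ as in
\eqref{e.cartan}, and take the data attached to a set $O$ of the finite cover which
contains $\kappa$. By \eqref{e.dist}, no cell meets two of the sets
$\gamma U_1,\dots,\gamma U_n$. If $S_i$ is the union of the cells meeting
$\gamma U_i$, the sets $S_i$ are therefore disjoint. One of them has
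$\gamma_*\nu(S_i)\le1/n$, while
$(\gamma f_i)_*\nu(S_i)\ge(f_i)_*\nu(U_i)>2/n$.
\end{proof}

\section{Harmonic measures and entropy}\label{s.entropy}

In this section, gradients, Laplacians and the area element $dA$ on $\D$ are the
Euclidean ones.

\subsection{Two lemmas}

\begin{lemma}\label{l.harmonic}
There are probability measures $(\nu_z)_{z\in\D}$ on $Z$ such that
$\nu_{\gamma z}=\gamma_*\nu_z$ for all $\gamma\in\Gamma$, and $z\mapsto\nu_z(S)$ is
harmonic for every Borel set $S$.
\end{lemma}

\begin{proof}
Consider the measurable maps $h\mapsto\mu_h$ from $G$ to the probability measures
on $Z$, taken modulo null sets, such that $\mu_{\gamma h}=\gamma_*\mu_h$. They form
a convex, weak-$*$ compact subset of the dual of $L^1(G,C(Z))$. It is not empty,
since $\mu$ can be prescribed freely on a fundamental domain.

The stabilizer $P\subset G$ of a point of $\partial\D$ acts on this set by right
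translations, which are affine and weak-$*$ continuous. The groups $[P,P]$ and
$P/[P,P]$ are abelian, so two applications of the Markov-Kakutani theorem give a
fixed point. It is an equivariant measurable map $\xi\mapsto\mu_\xi$ on
$G/P=\partial\D$. Let $\nu_z(S)$ be the Poisson integral of $\xi\mapsto\mu_\xi(S)$.
The family $(\nu_z)$ is equivariant because the Poisson integral commutes with
M\"obius transformations.
\end{proof}

\begin{lemma}\label{l.entropy}
Let $u_1,\dots,u_m$ be non-negative harmonic functions on $\D$ with sum $1$. There
is a continuous function $I\ge0$ with
\[
\int_\D(1-|z|)\,I\,dA\le2\pi\log m
\]
such that $|\nabla u|^2\le I$ whenever $u$ is the sum of some of the $u_j$.
\end{lemma}

\begin{proof}
Discard the $u_j$ which vanish identically; the others are positive. The entropy
$E=-\sum u_j\log u_j$ takes values in $[0,\log m]$. We put
\[
I=-\Delta E=\sum_j\frac{|\nabla u_j|^2}{u_j}.
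\]
For $r<1$, Green's formula gives
\[
\int_{|z|<r}I\,\log\frac r{|z|}\,dA
=\int_0^{2\pi}\bigl(E(0)-E(re^{i\theta})\bigr)\,d\theta\le2\pi\log m .
\]
The integral bound follows by letting $r\to1$, since $\log(1/|z|)\ge1-|z|$. By the
Cauchy-Schwarz inequality,
$\bigl(\sum_j|\nabla u_j|\bigr)^2\le I\sum_ju_j=I$, which gives the last assertion.
\end{proof}

\subsection{The main estimate}

Recall that
$\Gamma_L=\{\gamma\in\Gamma:\sigma_k(\gamma)\le e^L\sigma_{k+1}(\gamma)\}$.

\begin{proposition}\label{p.count}
For $L\ge1$, one has $\sum_{\gamma\in\Gamma_L}(1-|\gamma0|)=O(L)$.
\end{proposition}

\begin{proof}
Let $(\nu_z)$ be given by Lemma \ref{l.harmonic}, and let $F$ and $\ve$ be given by
Proposition \ref{p.separation} for $\nu=\nu_0$. Choose $0<r<r'<1$ with $|f0|\le r$
for all $f\in F$, and put $\cB'=\{|z|<r'\}$. None of these choices depends on $L$.

Since $Z$ lies in a fixed projective space, it has a Borel partition into cells
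$Z_1,\dots,Z_m$ of diameter less than $\ve e^{-L}$, with $\log m=O(L)$. Let $I$ be
the function which Lemma \ref{l.entropy} attaches to $u_j(z)=\nu_z(Z_j)$.

Let $\gamma\in\Gamma_L$. Proposition \ref{p.separation} provides $f\in F$ and a
union of cells $S$ such that $u(z)=\nu_z(S)$ satisfies
$u(\gamma f0)-u(\gamma0)\ge\ve$. So the harmonic function $w=u\circ\gamma$ has
$|\nabla w|\ge\ve$ at some point of the segment $[0,f0]$. Apply the mean value
inequality for the subharmonic function $|\nabla w|^2$ on the disc of radius $r'-r$
about this point. By the conformal invariance of the Dirichlet integral, we obtain
\[
\int_{\gamma\cB'}I\,dA\ \ge\ \int_{\gamma\cB'}|\nabla u|^2\,dA
\ =\ \int_{\cB'}|\nabla w|^2\,dA\ \ge\ \pi(r'-r)^2\ve^2 .
\]
Using (D1) and then (D3), we find constants $C_1,C_2$ independent of $L$ such that
\[
\sum_{\gamma\in\Gamma_L}(1-|\gamma0|)
\le C_1\sum_{\gamma\in\Gamma_L}\int_{\gamma\cB'}(1-|z|)\,I\,dA
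\le C_2\int_\D(1-|z|)\,I\,dA .
\]
The right side is at most $2\pi C_2\log m=O(L)$.
\end{proof}

\section{Proof of the simplicity criteria}\label{s.proof}

\subsection{Proof of Theorem \ref{t.lattice}}

Since $\theta_{2d+1-i}=-\theta_i$, it is enough to prove that
$\theta_k>\theta_{k+1}$ for $1\le k\le d$. Fix such a $k$. For a ray $c$ issued from
$0$, let $t_L(c)$ be the total time which $c$ spends in $\Gamma_L\cB$. A ray spends
time at most $2$ in each ball $\gamma\cB$. By (D2) and Proposition \ref{p.count},
there is therefore a constant $C_0>0$ such that
\begin{equation}\label{e.time}
\int t_L(c)\,dc\le C_0L\qquad(L\ge1),
\end{equation}
where $dc$ is the uniform probability measure on the directions at $0$.

Let $\beta>\theta_k-\theta_{k+1}$, and let $c$ be a ray as in Lemma \ref{l.rays}. By
(b), for all large $L$, the conditions $c(t)\in\gamma\cB$ and $t\le L/\beta$ imply
$\gamma\in\Gamma_L$. By (a), it follows that
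\[
\liminf_{L\to\infty}\frac{t_L(c)}L\ge\frac\alpha\beta .
\]
Fatou's lemma and \eqref{e.time} now give $\alpha/\beta\le C_0$. As $\beta$ was any
number larger than $\theta_k-\theta_{k+1}$, we conclude that
$\theta_k-\theta_{k+1}\ge\alpha/C_0>0$. \qed

\subsection{Proof of Theorem \ref{t.main}}

Let $\rho$ be the action of the affine group on $V=H_1^{(0)}(M,\R)$, as in
Subsection \ref{ss.KZ}. By Proposition \ref{p.dense}, its image is Zariski dense in
$\Sp(V)$ and contains a pinching matrix. By Theorem \ref{t.lattice}, the exponents
$\theta_1,\dots,\theta_{2d}$ are distinct. By \eqref{e.forni}, they differ from the
two remaining exponents $\pm1$. So the Lyapunov spectrum of the KZ cocycle is
simple. \qed

\end{document}
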